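\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact Results on Magneto-Conductance and its Anisotropy in\\
Variable Range Hopping with Spin-Orbit Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the magneto-conductance (MC) of a variable range hop of length $t$, in the directed path model with strong spin-orbit scattering. The independent path approximation (IPA) has been thought exact for this problem. We show that it is not, and obtain exact results in its place. The distribution of the tunneling amplitude of a spin-polarized electron is strictly independent of the magnetic field $B$. As a result the localization length is unchanged, and the log-averaged MC lies between zero and $1-\ln2$ for every lattice, field and hop length. In a bar of any fixed width a long hop becomes a perfect spin filter, and the MC tends to $1-\ln 2\approx0.307$, more than twice the IPA value. For a three dimensional model with layers of impurities we also find the weak field anisotropy. The perpendicular response is proportional to $B_\perp^2t(t^2-1)$, with a coefficient independent of disorder. The parallel response is proportional to $B_\parallel^2tR^2$, where $R$ is the actual transverse wandering of the paths, and their ratio is $t^2/3R^2$. We prove that the accepted scaling variable $B_\parallel t$ fails for disorder with slowly decaying correlations. For short-range disorder, the numerically known wandering exponent gives an anisotropy growing as $t^{0.76}$ rather than $t$.
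\end{abstract}
\maketitle

\section{Introduction}

The resistance of an Anderson insulator can fall appreciably in a weak magnetic field. In thin films the effect depends on the direction of the field \cite{Faran}, and small samples show reproducible fluctuations \cite{Milliken}. Both facts point to orbital interference. Nguyen, Spivak and Shklovskii (NSS) \cite{NSS} traced this interference to the many virtual paths that contribute to a single variable range hop. A hop is much longer than the localization length, so forward scattering dominates. The magneto-conductance (MC) is then governed by a sum over directed paths with random weights.

Early theories treated these paths as uncorrelated \cite{SEI}. This Independent Path Approximation (IPA) ignores their intersections, which relate the problem to directed polymers in random media \cite{MK}. Without spin-orbit (SO) scattering the intersections make the localization length depend on the field. The power laws involved have since been explained by scaling and droplet arguments \cite{GGM,IS,BLS}.

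With strong SO scattering the picture has seemed simpler. An early random matrix argument gave a shorter localization length in a field \cite{Pichard}. However, the IPA \cite{Meir}, as well as replica arguments and simulations \cite{MK}, indicated a bounded positive MC and no change in this length, as in metallic wires \cite{EL}. Meir and Entin-Wohlman \cite{ME} obtained a universal MC curve from Gaussian amplitudes, saturating at the IPA value $5/6-\ln2\approx0.140$. Medina, Kardar and Rangel \cite{MKR} took up the three dimensional problem. Their simulations gave an MC of the form $B_\perp^2t^3$ and $B_\parallel^2t^2$ for weak fields perpendicular and parallel to a hop of length $t$, and a plateau near $0.2$. They interpreted these forms through the flux in a `cigar' of diffusive width $\sqrt t$, and argued from replicas that the IPA is exact in this case. Closed forms for the orientation dependence were derived in refs.~\cite{LN,Lin} by a method equivalent to the IPA.

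In this work we treat the SO problem with all correlations between paths retained, and without replicas. There are three main results for the log-averaged MC, $\Delta$.

\noindent{\bf (i)} For every lattice, field and hop length, $0\le\Delta\le\min(\kappa B^2,\,1-\ln2)$, where $\kappa B^2$ is the exact weak field form. This proves that the localization length is unchanged.

\noindent{\bf (ii)} In the cubic lattice model of ref.~\cite{MKR}, in a bar of any fixed width, $\Delta\to1-\ln2$ for long hops, apart from a discrete set of fields at which $\Delta=0$. The IPA is therefore not exact.

\noindent{\bf (iii)} In a layered model of unbounded width, $\kappa_\perp$ is given in closed form, while $\kappa_\parallel$ measures the true wandering of the paths, which need not be diffusive.

\section{The NSS Model}

We arrange the impurities in layers $n=0,\dots,t$, with the initial and final sites alone in the first and last layers. A bond $e$ between successive layers carries the amplitude $w_e e^{iBS_e}U_e$. Here $w_e>0$, and $BS_e$ is the line integral of the vector potential, in units where the flux quantum is $2\pi$. As in refs.~\cite{MK,MKR}, strong SO scattering is described by independent matrices $U_e$, uniformly distributed on $SU(2)$, and the Zeeman energy is neglected. The weights and positions may be random, but are independent of the $U_e$. Random signs of the site energies can be absorbed in the $U_e$, since $-U$ is also uniform. Up to a constant factor, the tunneling matrix and the spin-averaged tunneling probability are
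\begin{equation}\label{J}
J(B)=\sum_\Gamma w_\Gamma\, e^{iBS_\Gamma}U_\Gamma,\qquad I(B)=\tfrac12{\rm tr}\,J^\dagger J .
\end{equation}
The sum runs over directed paths. Along a path the $w_e$ and $U_e$ are multiplied and the $S_e$ are added. The MC is
\begin{equation}
\Delta(B)=\langle\ln I(B)\rangle-\langle\ln I(0)\rangle ,
\end{equation}
where brackets denote the average over all disorder. At $B=0$, $J$ is a real combination of $SU(2)$ matrices, i.e., a real quaternion, and $J^\dagger J$ is a multiple of the identity.

We consider two geometries. The {\it cubic model} is that of ref.~\cite{MKR}. It has $w_e=1$, and the hop runs from $(0,0,0)$ to $(m,m,m)$, so that $t=3m$. The paths are either unrestricted (the wedge), or confined to a bar $|x_j-x_k|\le W$ with $W\ge1$.

The {\it layered model} has no preferred transverse direction or position. Each plane $z=n$, $0<n<t$, carries a square lattice of impurities with an independent, uniformly random offset and orientation. A path visits transverse positions ${\bf r}_n=(x_n,y_n)$, with ${\bf r}_0={\bf r}_t=0$, and has weight
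\begin{equation}\label{w}
w_\Gamma=\exp\Big[-\frac1{2\ell^2}\sum_{n=1}^t|{\bf r}_n-{\bf r}_{n-1}|^2+\sum_{n=1}^{t-1}V_n({\bf r}_n)\Big].
\end{equation}
The first term is the small angle form of an exponentially decaying overlap. The $V_n$ describe the scattering strengths. They are independent, identically distributed random functions, independent of the lattices, and statistically homogeneous and isotropic. We require $\langle e^{qV}\rangle<\infty$ for all real $q$; the case $V=0$ is allowed. With $z$ along the hop we use, in both models, the gauge ${\bf A}=\frac12B_\parallel\hat z\times{\bf r}+B_\perp x\hat z$. In the layered model it gives
\begin{equation}\label{flux}
BS_\Gamma=B_\perp\sum_n x_n+\tfrac12B_\parallel\sum_n{\bf r}_{n-1}\times{\bf r}_n .
\end{equation}

Two estimates justify the averages and derivatives taken below. First, for small $b_0>0$ the sum $\sum_\Gamma w_\Gamma e^{b_0|S_\Gamma|}$ has finite moments of all orders. In the layered model this follows from Minkowski's inequality, since the quadratic form in eq.~(\ref{w}) is positive definite and $S_\Gamma$ is at most quadratic.

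Second, $J$ is rarely small. An electron entering with a unit spinor $\chi$ has amplitudes $\psi_x$ that obey
\begin{equation}\label{rec}
\psi_x=\sum_y w_{xy}\,e^{iBS_{xy}}U_{xy}\psi_y ,
\end{equation}
where $y$ runs over the preceding layer. At the final site $\psi=J\chi$. If $v$ is uniform on a sphere of radius $\rho$ in $\mathbb C^2=\mathbb R^4$, then ${\rm Prob}(|a+v|<\epsilon\rho)\le C\epsilon^3$ for any fixed $a$. Hence $\langle|a+v|^{-5/2}\rangle\le C'\rho^{-5/2}$. We apply this to the successive bonds of the path $\Gamma_0$ that stays closest to the axis, and find
\begin{equation}\label{neg}
\langle|\psi|^{-5/2}\rangle\le C'^{\,t}\langle w_{\Gamma_0}^{-5/2}\rangle<\infty .
\end{equation}
In particular $J\ne0$ with probability one. Since $S_{\Gamma_0}$ is bounded, both estimates also hold uniformly for fields with a small imaginary part.

\section{Exact Results for a Single Hop}

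The first two subsections use only the two estimates above, and apply to any arrangement of bonds in any dimension.

\subsection{MC at Arbitrary Fields}

The starting point is that {\it for a fixed incident spinor $\chi$, the distribution of $J\chi$ does not depend on the field}. To see this, fix the weights, the positions, and the amplitudes up to layer $n-1$. The group $SU(2)$ acts transitively on spheres in $\mathbb C^2$. Each term of eq.~(\ref{rec}) is therefore uniform on the sphere of radius $w_{xy}|\psi_y|$, whatever its phase factor. Different terms contain different matrices and are independent. The joint distribution of the amplitudes in layer $n$, given layer $n-1$, thus does not involve $B$. The claim follows by induction on $n$.

The phase absorbed by each $U_{xy}$ depends on $\psi_y$, so this cannot be done for two incident spinors at once. That is the only source of the MC. Write
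\begin{equation}
J^\dagger J=I\,(1+{\bf p}\cdot\boldsymbol\sigma),\qquad 0\le p=|{\bf p}|\le1 .
\end{equation}
The matrix $JJ^\dagger$ has the same eigenvalues, so $p$ is the spin polarization that an unpolarized electron acquires in the hop. Now choose $\chi$ uniformly at random. Then $|J\chi|^2=I(1+pu)$, where $u$ is uniform on $[-1,1]$ and independent of $J$. Since $p=0$ at zero field, we obtain an equality of distributions,
\begin{equation}\label{law}
I(0)\stackrel{d}{=}I(B)\,(1+pu).
\end{equation}
Averaging its logarithm gives the sum rule
\begin{equation}\label{sum}
\Delta(B)=\langle f(p)\rangle,\qquad
f(p)=-\frac12\int_{-1}^1\ln(1+pu)\,du=\sum_{k\ge1}\frac{p^{2k}}{2k(2k+1)} .
\end{equation}
The function $f$ increases from $f(0)=0$ to $f(1)=1-\ln2$, and hence
\begin{equation}\label{bound}
0\le\Delta(B)\le1-\ln2 .
\end{equation}
The localization length, defined by the rate of decay of the typical tunneling probability with $t$, is therefore exactly independent of $B$. Moreover, $|\ln(1+pu)|\le|\ln(1+u)|$, whose root mean square is less than $1.05$. By eq.~(\ref{law}), the standard deviations of $\ln I(B)$ and $\ln I(0)$ differ by less than this constant. The field cannot change the fluctuation exponent either.

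\subsection{MC at Weak Fields}

Let $F(b)$ be $\langle\ln I\rangle$ at zero field, with the weights replaced by $w_\Gamma e^{bS_\Gamma}$. This corresponds to an imaginary field. We shall show that
\begin{equation}\label{weak}
\lim_{B\to0}\frac{\Delta(B)}{B^2}=\kappa\equiv\frac14F''(0),\qquad
\Delta(B)\le\kappa B^2\quad\text{for all }B .
\end{equation}

The spinor $\psi=J\chi$ is an analytic function of the complex field $B-ib$. By the previous subsection, $\langle\ln(\epsilon+|\psi|^2)\rangle$ depends on $b$ only, and it tends to $F(b)$ as $\epsilon\to0$. Its Laplacian in the $(B,b)$ plane is
\[
4\left\langle\frac{|\psi'|^2}{\epsilon+|\psi|^2}-\frac{|\psi^\dagger\psi'|^2}{(\epsilon+|\psi|^2)^2}\right\rangle ,
\]
where the prime is the derivative with respect to the complex field. The quantity in brackets lies between $0$ and $|\psi'|^2/|\psi|^2$. By eq.~(\ref{neg}) and H\"older's inequality, this upper bound has a uniformly bounded moment of order $9/8$. We may thus let $\epsilon\to0$, and the limit is continuous in the field. It follows that $F$ is twice continuously differentiable, with
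\begin{equation}\label{g}
F''(b)=4\langle g\rangle,\qquad g=\frac{|\psi|^2|\psi'|^2-|\psi^\dagger\psi'|^2}{|\psi|^4}\ge0 .
\end{equation}
In particular $F$ is convex, and $\langle g\rangle=\kappa$ at {\it every} real field. Geometrically, $\sqrt g$ is the speed at which the ray of $\psi$ moves with $B$, if the distance between rays is $\arccos(|\psi_1^\dagger\psi_2|/|\psi_1||\psi_2|)$.

For the upper bound, take a uniformly random orthonormal pair $\chi_\pm$. Let the distance between the rays of $J\chi_+$ and $J\chi_-$ be $\pi/2-\delta$. At zero field $\delta=0$. The triangle inequality gives $\delta\le|\int_0^B(\sqrt{g_+}+\sqrt{g_-})\,dB'|$, so that
\begin{equation}\label{delta}
\langle\delta^2\rangle\le4\kappa B^2 .
\end{equation}
In the basis $\chi_\pm$, the diagonal elements of $J^\dagger J/I$ are $1\pm pu$, and the others have modulus $p\sqrt{1-u^2}$. Hence $\tan\delta=\sqrt{1-u^2}\,\tan(\arcsin p)$. Concavity of the arctangent gives $\delta\ge\sqrt{1-u^2}\,\arcsin p$, and so $\langle\delta^2\rangle\ge\frac23\langle\arcsin^2p\rangle$.

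Next compare the series $\arcsin^2p=\sum_{k\ge1}(2p)^{2k}/[2k^2\binom{2k}{k}]$ with that of $f$. The ratio of their $k$th coefficients is $c_k=(2k+1)4^k/[k\binom{2k}k]$. Since $c_1=6$ and $c_{k+1}/c_k=2k(2k+3)/(2k+1)^2>1$, we have $\arcsin^2p\ge6f(p)$. Thus $\langle\delta^2\rangle\ge4\Delta$, and eq.~(\ref{delta}) gives $\Delta\le\kappa B^2$.

For the matching lower bound, expand $J(B)=J(0)[1+iBK+O(B^2)]$, where
\begin{equation}\label{K}
K=J(0)^{-1}\sum_\Gamma S_\Gamma w_\Gamma U_\Gamma=k_0+i{\bf k}\cdot\boldsymbol\sigma
\end{equation}
is a real quaternion. Then $p=2|B||{\bf k}|+O(B^2)$. As $f\ge p^2/6$, Fatou's lemma gives $\liminf\Delta/B^2\ge\frac23\langle|{\bf k}|^2\rangle$. On the other hand, at zero field $g=|{\bf k}|^2-({\bf k}\cdot\chi^\dagger\boldsymbol\sigma\chi)^2$. Averaging over $\chi$ we find
\begin{equation}\label{kk}
\kappa=\tfrac23\langle|{\bf k}|^2\rangle ,
\end{equation}
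which completes the derivation of eq.~(\ref{weak}). It also shows that $\kappa B^2$ is a quadratic form in the components of the field.

\subsection{MC of Long Hops}

Consider the cubic model in a bar of fixed width $W$, in a uniform field of any orientation. If the fluxes through all three types of plaquette are multiples of $\pi$, the relative phases of the paths are $\pm1$. Then $p=0$ and $\Delta=0$. We shall show that for every other field $p\to1$ in probability, so that
\begin{equation}\label{sat}
\lim_{t\to\infty}\Delta(B)=1-\ln2 .
\end{equation}
The argument adapts the contraction method for products of random matrices \cite{BL}. Some rare section of the bar acts as a spin filter, and the rest of the bar is unlikely to undo its effect.

\noindent{\bf (i)} {\it Filters exist.} The bar and the phases are periodic under translation by $(1,1,1)$. Let $N$ be the number of sites in a layer that meets the axis, and $T_0$ the $N\times N$ matrix that counts paths across one period. Every such site can be joined to the axis within the bar, forwards by always raising a smallest coordinate, and backwards by lowering a largest one. The axis is also joined to itself. Hence some power $T_0^{L_0}$ has only positive entries.

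Now choose $U_e=\exp(-iBS_e\sigma_z)$ on every bond. This cancels the field for spin up and doubles it for spin down. The transfer matrix of one period becomes $T_0\oplus T_2$, with $|T_2|\le T_0$ entry by entry. The entry from axis to axis is a sum over the six paths across a unit cube. These differ by plaquettes of all three types, so their doubled phases are not all equal, and the inequality is strict for this entry. By the Perron--Frobenius theorem, the largest eigenvalue of $T_0$ is simple, and exceeds in modulus all other eigenvalues of $T_0\oplus T_2$.

Given $\epsilon>0$, we can therefore choose $L$ so that the transfer matrix of $L$ periods has the form
\begin{equation}\label{filter}
T=\lambda\,(v_2v_1^\dagger+E),\qquad\|E\|<\epsilon ,
\end{equation}
with $\lambda>0$ and unit vectors $v_1,v_2\in\mathbb C^{2N}$. This property persists in a neighborhood of the chosen $U_e$. A random section of $L$ periods is thus a filter, in the sense of eq.~(\ref{filter}), with positive probability.

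\noindent{\bf (ii)} {\it Filters are rarely blocked.} Let $M$ be the random transfer matrix of $L_0$ periods. Its norm is at most a constant $C$. Distinct paths are uncorrelated, so for unit vectors $a,v\in\mathbb C^{2N}$,
\[
\langle|a^\dagger Mv|^2\rangle=\tfrac12\sum_{x,y}(T_0^{L_0})_{xy}|a_x|^2|v_y|^2\ge\tfrac12 .
\]
Thus $a^\dagger Mv$ is a real analytic function of the $U_e$ that is not identically zero, and it vanishes with probability zero. By compactness of the unit sphere,
\[
\omega(\eta)\equiv\sup_{a,v}{\rm Prob}\big(|a^\dagger Mv|<\eta\big)\to0\quad\text{as }\eta\to0 .
\]

\noindent{\bf (iii)} {\it One filter suffices.} Divide the bar into cells, each made of a core of $L$ periods between two buffers of $L_0$ periods. As $t\to\infty$, some core is a filter with probability tending to one. Select the first such cell, and write $J=XM_2TM_1Y$, where $Y$ and $X$ describe the parts of the hop before and after it. The selection involves only the cores. The buffers $M_1$ and $M_2$ therefore keep their original distribution, and are independent of $X$, $Y$ and $T$.

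If $a$ is the leading right singular vector of $X$, then $|XM_2v_2|\ge\|X\|\,|a^\dagger M_2v_2|$, and similarly for $Y$. With probability at least $1-2\omega(\eta)$, the first term of eq.~(\ref{filter}) thus contributes to $J$ a rank one matrix of norm at least $\lambda\eta^2\|X\|\|Y\|$. The second term contributes at most $\lambda\epsilon C^2\|X\|\|Y\|$. For $\epsilon C^2<\eta^2$, the ratio of the singular values of $J$ then satisfies
\[
\sqrt{\frac{1-p}{1+p}}\le\frac{\epsilon C^2}{\eta^2-\epsilon C^2}.
\]
We let $t\to\infty$, then $\epsilon\to0$, and finally $\eta\to0$. This shows that $p\to1$ in probability, and eq.~(\ref{sat}) follows from eq.~(\ref{sum}).

The bound (\ref{bound}) is therefore the best possible. The typical conductance of a long hop rises by the factor $e/2\approx1.36$, while the IPA gives at most $e^{5/6}/2\approx1.15$.

\subsection{MC Anisotropy}

We now turn to the layered model. A rotation by $\pi$ about the hop reverses the first term of eq.~(\ref{flux}) and preserves the second. The weak field MC thus has no cross term, and equals $\kappa_\perp B_\perp^2+\kappa_\parallel B_\parallel^2$. We shall show that
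\begin{equation}\label{main}
\kappa_\perp=\frac{\ell^2}{24}\,t(t^2-1),\qquad
\kappa_\parallel=\frac{\ell^2}{8}\,tR^2-O(t),
\end{equation}
where $R^2$ is the mean square distance of the paths from the axis.

Since the paths interfere, $R$ needs a definition. Let $J_e$ be the part of $J(0)$ due to paths through the bond $e$. We define the occupation of this bond by
\begin{equation}
\mu_e=\frac12\frac{\partial\langle\ln I(0)\rangle_U}{\partial\ln w_e}=\big\langle\tfrac12{\rm tr}\,J(0)^{-1}J_e\big\rangle_U ,
\end{equation}
where only the $U$'s are averaged. The $\mu_e$ between two successive layers add up to one, and the totals entering and leaving a site agree. They are also non-negative. Indeed, averaging over $U_e$ spreads $J(0)$ uniformly over a sphere in $\mathbb R^4$, of radius proportional to $w_e$. The function $\ln|J|$ is subharmonic in $\mathbb R^4$, so its mean increases with this radius. The $\mu_e$ are thus true probabilities. An overbar will denote an average with these probabilities, followed by the average over the remaining disorder. We set $R^2=t^{-1}\sum_n\overline{r_n^2}$.

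\noindent{\bf (i)} {\it Perpendicular field.} The imaginary field adds $b\sum x_n$ to the exponent in eq.~(\ref{w}), and acts as a uniform transverse force. We use the statistical tilt symmetry of directed polymers \cite{Tilt}. Substitute
\begin{equation}\label{shift}
x_n\to x_n+d_n,\qquad d_n=\tfrac12b\ell^2n(t-n).
\end{equation}
This removes the linear term, and leaves the constant $\frac12b\sum d_n=b^2\ell^2t(t^2-1)/24$. Translating the layers does not change the distribution of the disorder. Hence $F(b)=F(0)+b^2\ell^2t(t^2-1)/12$, and eq.~(\ref{weak}) gives $\kappa_\perp$. The result holds for every $t$, and for any density and strength of the scatterers. The absence of the wandering exponent from the $B^2t^3$ law was previously explained by a droplet argument, for positive weights \cite{GGM}.

\noindent{\bf (ii)} {\it Parallel field.} The analogous step is Larmor's transformation to a rotating frame. The coupling of successive layers in the exponent is now
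\[
\ell^{-2}\big({\bf r}_{n-1}\cdot{\bf r}_n+\tau\,{\bf r}_{n-1}\times{\bf r}_n\big),\qquad\tau=\tfrac12b\ell^2 .
\]
Rotating the coordinates of layer $n$ by $n\arctan\tau$ turns this into $\ell^{-2}\sqrt{1+\tau^2}\;{\bf r}_{n-1}\cdot{\bf r}_n$. Again the distribution of the disorder is unchanged. The imaginary field is thus equivalent to adding $[b^2\ell^2/8+O(b^4)]\sum{\bf r}_{n-1}\cdot{\bf r}_n$ to the exponent. First order perturbation theory in this term, together with eq.~(\ref{weak}), gives the exact identity
\begin{equation}\label{par}
\kappa_\parallel=\frac{\ell^2}8\sum_n\overline{{\bf r}_{n-1}\cdot{\bf r}_n}
=\frac{\ell^2}{8}\Big[tR^2-\frac12\sum_n\overline{|{\bf r}_n-{\bf r}_{n-1}|^2}\Big].
\end{equation}

To bound the last sum, consider $F(b)$ for $S_\Gamma=\sum|{\bf r}_n-{\bf r}_{n-1}|^2/4\ell^2$. The weights remain Gaussian for $0\le b\le1$, and $F$ is convex by eq.~(\ref{g}). Hence $2\overline S=F'(0)\le F(1)-F(0)$. Jensen's inequality gives $F(1)\le\ln\langle\sum_\Gamma w_\Gamma^2e^{2S_\Gamma}\rangle\le Ct$, and with eq.~(\ref{neg}) it gives $F(0)\ge-Ct$. The sum is therefore $O(t)$, which completes eq.~(\ref{main}).

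The wandering is always at least diffusive. Take $S_\Gamma=x_n$ for a single layer. Completing the square as in (i) gives $F(b)=F(0)+b^2G_n$, with $G_n=\ell^2n(t-n)/t$. Equations (\ref{weak}) and (\ref{kk}) then give $\langle|{\bf k}|^2\rangle=3G_n/4$. We may also differentiate $\ln I$ twice under the average, by the estimate used for eq.~(\ref{g}). This yields $F''(0)=2[\,\overline{x_n^2}-\langle k_0^2\rangle+\langle|{\bf k}|^2\rangle]$. Therefore $\overline{x_n^2}=G_n/4+\langle k_0^2\rangle$, and $R^2\ge\ell^2(t^2-1)/12t$. The weak field anisotropy is consequently
\begin{equation}\label{beta}
\beta\equiv\frac{\kappa_\perp}{\kappa_\parallel}=\frac{t^2}{3R^2}\,\big[1+O(1/t)\big].
\end{equation}

\noindent{\bf (iii)} {\it Failure of diffusive scaling.} In the IPA the paths are random walks, and $\kappa_\parallel\simeq\ell^4t^2/48$ for any $V$. To show that this is incorrect, let the $V_n$ be smooth Gaussian fields whose power spectrum obeys $P(q)\ge s\,q^{\gamma-2}$ for $q\le q_0$, with $0<\gamma\le2$. Short-range disorder has $\gamma=2$. Correlations decaying as $r^{-\gamma}$ within a layer give $\gamma<2$. We shall show that, for large $t$,
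\begin{equation}\label{flory}
\kappa_\parallel\ge c\,\ell^2(s\ell^4)^{2/(4+\gamma)}\;t^{1+6/(4+\gamma)},
\end{equation}
with $c>0$ depending only on $\gamma$. The underlying wandering exponent $3/(4+\gamma)$ is the Flory value, which Lacoin \cite{Lacoin} established as a lower bound for polymers with positive weights.

Fix a real odd function $\varphi_0({\bf r})$ with $\partial_x\varphi_0(0)=1$, whose Fourier transform is smooth and supported in the unit disk. Then $\partial_x\varphi_0\ge1-C_0r^2$ for some $C_0$. Put $\varphi({\bf r})=\rho\,\varphi_0({\bf r}/\rho)$, with $\rho=\max(2\sqrt{C_0}\,R,\,1/q_0)$. Let $\Omega$ be the centered Gaussian variable, linear in the $V_n$, for which $\langle\Omega V_n({\bf r})\rangle=\varphi({\bf r})$ in every layer. Its variance is
\[
\langle\Omega^2\rangle=(t-1)\int\frac{d^2q}{(2\pi)^2}\frac{|\hat\varphi({\bf q})|^2}{P(q)}\le C\,t\,\rho^{2+\gamma}/s .
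\]

Let $h(b)=\langle\ln I\rangle_U$ in an imaginary perpendicular field. By Gaussian integration by parts, $\langle\Omega h(b)\rangle$ is the linear response of $\langle h(b)\rangle$ to adding $\varphi$ to every $V_n$. The shift (\ref{shift}) removes the field and translates $\varphi$, so that
\[
\langle\Omega h(b)\rangle=2\sum_n\overline{\varphi({\bf r}_n+d_n\hat x)} .
\]
Since $h$ is convex, its difference quotients are dominated by $|h(1)-h(0)|+|h(-1)-h(0)|$, and we may differentiate at $b=0$. Here $h'(0)=2\sum m_n$, where $m_n$ is the mean of $x_n$ with the probabilities $\mu_e$. For $t\ge2$ this gives
\[
\Big\langle\Omega\sum_nm_n\Big\rangle=\frac{\ell^2}2\sum_nn(t-n)\,\overline{\partial_x\varphi({\bf r}_n)}
\ge\frac{\ell^2}2\Big[\frac{t^3}8-\frac{C_0t^3R^2}{4\rho^2}\Big]\ge\frac{\ell^2t^3}{32}.
\]
As $\langle m_n^2\rangle\le\overline{r_n^2}$, the Cauchy--Schwarz inequality bounds the left side by $\langle\Omega^2\rangle^{1/2}\,tR$. Using $R\le\rho/2\sqrt{C_0}$, we obtain $\rho^{4+\gamma}\ge c'\,s\ell^4t^3$. For large $t$ this forces $\rho=2\sqrt{C_0}\,R$, and eq.~(\ref{flory}) follows from eq.~(\ref{main}).

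For every $\gamma<2$, $\kappa_\parallel/t^2$ diverges, so $B_\parallel t$ cannot be the scaling variable. For short-range disorder, eq.~(\ref{flory}) shows that $\kappa_\parallel/t^2$ exceeds the IPA value by an arbitrarily large factor when $s$ is large.

\section{Averaging over Many Hops}

The conductance $G$ of a large sample is that of a resistor network with one conductance, proportional to $I$, for each hop. We make the usual assumption that different hops are independent once their end points and energies are given. The sign of the MC can then be found without a percolation argument or logarithmic averaging. By the principle of least dissipation, $G$ is a minimum of linear functions of the individual conductances, and is therefore concave in them. Apply eq.~(\ref{law}) to each hop. The factors $1+pu$ have mean one at fixed $J$, so Jensen's inequality gives
\begin{equation}
\langle G(B)\rangle\ge\langle G(0)\rangle,\qquad\langle\ln G(B)\rangle\ge\langle\ln G(0)\rangle
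\end{equation}
for any network and any field.

For the size of the weak field effect we follow ref.~\cite{MKR}, and average the single hop MC over orientations. A hop at an angle $\theta$ to the field contributes $B^2(\kappa_\perp\sin^2\theta+\kappa_\parallel\cos^2\theta)$. There are two simple regimes.

\noindent{\bf (i)} In a bulk sample all directions are equally likely, and the MC is $B^2(2\kappa_\perp+\kappa_\parallel)/3$.

\noindent{\bf (ii)} In a film much thinner than $t$, but much thicker than $R$, the hops lie in the plane. A field at an angle $\alpha$ to the film then gives $B^2[\kappa_\perp-\frac12(\kappa_\perp-\kappa_\parallel)\cos^2\alpha]$.

The second expression has the angular form obtained in ref.~\cite{MKR} from an assumed ellipsoidal cigar, with the coefficients now fixed by eq.~(\ref{main}). For $\beta\gg1$ both averages are dominated by $\kappa_\perp$, which is independent of disorder. The wandering of the paths is thus best probed in samples controlled by a single hop.

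\section{Discussion}

With strong SO scattering, the MC of a hop is exactly a measure of the spin polarization that the hop produces. This accounts for its positive sign, its boundedness, and the constancy of the localization length. The IPA reproduces these features, and the weak perpendicular response. It fails for the saturation value, and for the parallel response.

Two points remain unproved. First, eq.~(\ref{sat}) is established for bars of fixed width, and the argument gives no useful control of the length needed as the width grows. It does not exclude an intermediate plateau near the IPA value in weak fields. In the wedge we have proved eqs.~(\ref{bound}) and (\ref{weak}), but the limit $1-\ln2$ is only a conjecture. The value near $0.2$ found in ref.~\cite{MKR} lies between the IPA result and this limit.

Second, we have not derived the wandering exponent for short-range disorder. Directed polymers in three dimensions are found numerically to have $R\sim t^\zeta$ with $\zeta\approx0.62$ \cite{TFW}. If the occupations $\mu_e$ share this exponent, as is generally expected, eqs.~(\ref{main}) and (\ref{beta}) give
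\[
\Delta\propto B_\parallel^2\,t^{1+2\zeta}\approx B_\parallel^2\,t^{2.24},\qquad
\beta\propto t^{2-2\zeta}\approx t^{0.76},
\]
in place of $B_\parallel^2t^2$ and $\beta\propto t$. The crossover to this regime should be slow when the disorder is weak, which may explain the diffusive collapse seen in ref.~\cite{MKR}.

Equation (\ref{beta}) itself needs no assumption about $\zeta$, and contains no material parameter. In the layered model, the weak field anisotropy of a long hop is one third of the squared aspect ratio of the region explored by its paths.

\end{document}
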